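\documentclass[a4paper,11pt]{article}
\title{A note on the analytic and the algebraic superintegrability of Toda lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\D}{\mathrm{d}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sc}[2]{\langle #1,#2\rangle}
\newcommand{\Step}[1]{\par\medskip\noindent\emph{#1}}

\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newtheorem{Oss}{Remark}

\newenvironment{Dim}
{\par\medskip\upshape\noindent\textbf{Proof}:}
{\hfill$\Box$\bigskip}

\begin{document}
\maketitle

\begin{abstract}
\noindent The extra first integrals of the non-periodic Toda lattice are shown to be necessarily transcendental: every first integral algebraic or meromorphic in the momenta, even locally in the positions, is a function of the eigenvalues of the Lax matrix. More generally, all such integrals are determined for every Toda lattice with linearly independent exponents. For a chain of $n\geq3$ masses, not all equal, only energy and total momentum remain, although $2n-1$ everywhere independent real analytic integrals exist.
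\end{abstract}

\section{Background results}
The non-periodic Toda lattice describes $n$ unit masses on a line, with Hamiltonian
\begin{equation}\label{Toda}
H=\frac12\sum_{j=1}^n p_j^2+\sum_{j=1}^{n-1}\E^{x_j-x_{j+1}}\,.
\end{equation}
Its flow preserves the eigenvalues $\lambda_j$ of the symmetric tridiagonal matrix $L$ with entries $L_{jj}=p_j$ and $L_{j,j+1}=\E^{(x_j-x_{j+1})/2}$. If the functions $\rho_j$ are defined by
$$
\E^{x_n}\big[(\lambda-L)^{-1}\big]_{nn}=\sum_{j=1}^n\frac{\E^{\rho_j}}{\lambda-\lambda_j}\,,
$$
then $(\rho_j,\lambda_j)$ are, up to normalization, the global \emph{Moser coordinates}~\cite{Mos}, and $\dot\rho_j=\lambda_j$.

These coordinates were used by Agrotis, Damianou and Sophocleous~\cite{ADS} to construct $n-1$ further first integrals. Degiovanni~\cite{Deg} simplified them, and showed that a system with global coordinates such that
\begin{equation}\label{AA}
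\dot I_j=0\,,\qquad\dot\theta_j=\omega_j(I)
\end{equation}
has, under a non-vanishing condition on $\omega$, $2n-1$ first integrals independent on a dense open set. They are built from the $I_j$ and the ``angular momenta'' $\theta_j\omega_l-\theta_l\omega_j$. A construction of integrals independent at every point is given in~\cite{AF,AFG}. The lattices of the other classical root systems are treated in~\cite{Tsi}.

For the Toda lattice all these extra integrals are transcendental in the momenta, while the usual definition of superintegrability asks for polynomials~\cite{MPW}. This alone does not decide whether simpler integrals exist. In the paper~\cite{Tsi} the logarithmic integrals of some St\"ackel systems are converted into polynomial ones by addition theorems, and it is observed that the method does not apply directly to the Toda lattice.

The question is settled here for all the \emph{generalized lattices}
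\begin{equation}\label{Gen}
H=\frac12\Sc pp+\sum_{j=1}^r u_j\,,\qquad u_j=\E^{\Sc{a_j}x}\,,
\end{equation}
where $a_1,\ldots,a_r$, $r\geq1$, are arbitrary linearly independent vectors of the Euclidean space $\R^n$. Positive masses and coupling constants can be absorbed by an affine change of $x$. If the $a_j$ are the simple roots of a root system, there are $r$ first integrals, polynomial in $(u,p)$, that reduce for $u=0$ to the basic invariants of the Weyl group~\cite{Bog,Kos}.

The known obstructions concern different questions. For root systems, the commutant of $H$ among the polynomials in the momenta and the exponentials is studied in~\cite{GW}. Kozlov and Treshchev~\cite{KT} classified the exponential potentials with a complete set of polynomial integrals, and Combot~\cite{Com} extended their necessary conditions to Liouville integrability by rational functions of the momenta and the exponentials. Functions of this type are periodic in the imaginary directions of $x$, so integrals of angular momentum type are excluded from the start. Moreover, the lack of a complete set does not tell how many integrals there are. For two degrees of freedom, non-integrability results based on Ziglin's method~\cite{Zig} are found in~\cite{YRGH}.

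The class considered in this note is much wider. A function, analytic near a point $(\bar x,\bar p)$, is called \emph{algebroid in the momenta} if it satisfies a non-trivial polynomial equation whose coefficients are holomorphic on $U\times\C^n$, for some ball $U\subset\C^n$ around $\bar x$. This covers the functions that are polynomial, rational, algebraic, entire or meromorphic in $p$, with any analytic dependence on $x$ in an arbitrarily small domain. The main result, Proposition~\ref{Main}, lists all the first integrals of~(\ref{Gen}) in this class.

\section{A complete set of analytic first integrals}
For general exponents no Lax matrix is available, and Moser coordinates are replaced by scattering data. This idea is well known: see~\cite{OC,MNO} for the smoothness and analyticity of the asymptotic momenta, and~\cite{GZ} for the reduction to free motion. The version needed here includes complex momenta, so it is proved in full.

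Let $E$ be the span of the $a_j$ and $E_0$ its orthogonal complement, of dimension $d=n-r$. The $E_0$-component of a vector $v$ is written $v^0$. The scalar product is extended bilinearly, and subspaces are complexified when needed. The variables $(u,p)$ satisfy
\begin{equation}\label{Pol}
\dot u_j=\Sc{a_j}p\,u_j\,,\qquad\dot p=-\sum_j u_ja_j\,.
\end{equation}
For a free motion $y+tk$ set
$$
w_j=\E^{\Sc{a_j}y}\,,\qquad\kappa_j=\Sc{a_j}k\,,\qquad D=\sum_j\kappa_jw_j\frac{\partial}{\partial w_j}\,,
$$
and let $K=\{k\in\C^n:\ \mathrm{Re}\,\kappa_j<0\mbox{ for all }j\}$.

\begin{Lem}\label{Wave}
There is an $E$-valued power series $\xi(w,k)$ in $w$, real for real arguments and with $\xi(0,k)=0$, having the following properties. For each $\delta>0$ it is holomorphic on a set $\{|w_j|<\varepsilon(\delta),\ \mathrm{Re}\,\kappa_j<-\delta\}$. The map
$$
\Omega(y,k)=(y+\xi\,,\;k+D\xi)
$$
is canonical, and it sends the free motions $(y+tk,k)$ to solutions of~(\ref{Gen}).
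\end{Lem}
\begin{Dim}
The last requirement is the equation
\begin{equation}\label{Xi}
D^2\xi=-\sum_j a_jw_j\,\E^{\Sc{a_j}\xi}\,.
\end{equation}
The operator $D$ multiplies $w^\alpha$ by $\sum\alpha_j\kappa_j$, whose modulus is at least $\delta$ for $\alpha\neq0$. Hence~(\ref{Xi}) determines the coefficients $\xi_\alpha(k)$ recursively. Give the series without constant term the norm $\sum|\xi_\alpha|\varepsilon^{|\alpha|}$. On the unit ball, the map $\xi\mapsto-D^{-2}\sum a_jw_j\E^{\Sc{a_j}\xi}$ has size and Lipschitz constant $O(\varepsilon/\delta^2)$. For small $\varepsilon$ it is a contraction, uniformly in $k$, and its fixed point is holomorphic in $(w,k)$.

The difference between the canonical two-form and its pull-back by $\Omega$ is invariant under the free flow. As $t\to+\infty$ its coefficients at $(y+tk,k)$ decay exponentially, while the Jacobian of that flow grows linearly. The difference is therefore zero.
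\end{Dim}

In the variables $(u,p)$ the map $\Omega$ becomes
$$
\Pi(w,k)=\big(w_1\E^{\Sc{a_1}\xi},\ldots,w_r\E^{\Sc{a_r}\xi};\;k+D\xi\big)\,.
$$
It sends the curves $(w_j\E^{\kappa_jt},k)$ to solutions of~(\ref{Pol}), also when some $w_j$ vanish. It fixes each point $(0,k)$ and is biholomorphic near it, because its Jacobian there is triangular with unit diagonal.

\begin{Prop}\label{Real}
For every lattice~(\ref{Gen}) the limits
$$
k=\lim_{t\to+\infty}p(t)\,,\qquad y=\lim_{t\to+\infty}\big(x(t)-tk\big)
$$
define a canonical real analytic diffeomorphism of $\R^{2n}$ onto $\R^n\times(K\cap\R^n)$. In an orthonormal frame with last axis along $a_1$, the functions
$$
k_1,\ldots,k_n\,,\qquad y_mk_n-y_nk_m\quad(m=1,\ldots,n-1)
$$
are first integrals, independent at every point, and each of their non-empty common level sets is a single trajectory.
\end{Prop}
\begin{Dim}
The energy bounds $p$, so the real flow $\varphi_t$ is complete. Choose $v$ with $\Sc{a_j}v=1$ for all $j$. Then $\Sc v{\dot p}=-\sum u_j$, hence the $u_j$ are integrable in time and $p$ has a limit $k$, with all $\kappa_j\leq0$.

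Suppose that $S=\{j:\kappa_j=0\}$ is not empty, and let $b\neq0$ be the point of the convex hull of $\{a_j\}_{j\in S}$ nearest to the origin. One has $\Sc bk=0$ and $\Sc b{a_j}>0$ for $j\in S$, while $u_j$ decays exponentially for $j\notin S$. Thus, for some $C,\delta>0$ and all $t\geq0$,
$$
\Sc b{p(t)}=\int_t^\infty\sum_j\Sc b{a_j}u_j\,\D t'\geq-C\E^{-\delta t}\,.
$$
So $\Sc b{x(t)}$ is bounded below. Since $\max_{j\in S}u_j\geq\E^{\Sc bx}$, this contradicts the integrability of the $u_j$. Therefore $k\in K$ and $u(t)\to0$.

For large $t$ the point $(u(t),p(t))$ is then the image under $\Pi$ of a real point near $(0,k)$, so every trajectory enters the image of $\Omega$. The formula $\varphi_{-t}\,\Omega(y+tk,k)$, with $t$ large, extends $\Omega$ to a canonical analytic map of $\R^n\times(K\cap\R^n)$ onto $\R^{2n}$. Its inverse is given by the two limits. The remaining claims follow from $\dot y=k$, $\dot k=0$ and $k_n<0$.
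\end{Dim}

\section{The first integrals algebroid in the momenta}
The angular momenta of~(\ref{AA}) are single-valued because the real angles have no periods. In the complex domain periods appear, as the logarithms in the definition of the $\rho_j$ suggest. One period parallel to one frequency vector already has a strong effect.

\begin{Lem}\label{Per}
Let $\omega$ be holomorphic on a domain $\mathcal O\subset\C^n$, and let $\Phi(\theta,I)$ be a first integral of~(\ref{AA}), meromorphic on $\C^n\times\mathcal O$, with $\Phi(\theta+\eta,I)=\Phi(\theta,I)$. If $\eta=\tau\,\omega(\bar I)$ for some $\bar I\in\mathcal O$ and $\tau\in\C$, then $\Sc\eta{\partial_\theta\Phi}=0$ identically.
\end{Lem}
\begin{Dim}
This is the usual passage from a unipotent map to its logarithm. The vector $v(I)=\eta-\tau\omega(I)$ vanishes at $\bar I$, and $\Phi(\theta+tv,I)=\Phi(\theta,I)$ for integer $t$. Write $\Phi=f/g$ near $(0,\bar I)$ and consider the germ
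$$
f(\theta+tv,I)\,g(\theta,I)-f(\theta,I)\,g(\theta+tv,I)\,.
$$
Its Taylor coefficients at $(0,\bar I)$ are polynomials in $t$, because $v(\bar I)=0$. They vanish on the integers, hence for all $t$. Differentiation at $t=0$ gives $\Sc v{\partial_\theta\Phi}=0$, and $\Sc\omega{\partial_\theta\Phi}=0$ by hypothesis.
\end{Dim}

Some extension properties are also needed. They rest on a theorem of Kajiwara and Sakai~\cite{KS}: a meromorphic function on any domain of $\C^N$ is the quotient of two functions holomorphic on that domain.

\begin{Lem}\label{Ext}
\textup{(a)} Let $\Delta\subset\C^r$ be a polydisc centred at $0$ and $Z\subset\C^m$ a ball. A meromorphic function on $\big((\C^*)^r\times\C^m\big)\cup(\Delta\times Z)$ extends meromorphically to $\C^{r+m}$.

\textup{(b)} A first integral of~(\ref{Gen}) that is meromorphic on $U\times\C^n$, with $U$ a ball, extends meromorphically to $\C^{2n}$.
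\end{Lem}
\begin{Dim}
(a) By the quoted theorem it is enough to extend holomorphic functions. The coefficients of their Laurent series in the first $r$ variables are entire on $\C^m$. Those with a negative exponent vanish on $Z$, hence identically.

(b) Let $W,Z\subset\C^n$ be balls and $W'\subset W$ a non-empty open set. By a classical theorem of Hartogs, every holomorphic function on $(W\times Z)\cup(W'\times\C^n)$ extends to $W\times\C^n$. By~\cite{KS} the same holds for meromorphic functions.

Replace $U$ by the largest concentric ball over which the integral $F$ extends, and suppose that its radius is finite. Take $\bar x\in\partial U$ and let $\bar p$ be the inward normal. Along the trajectories starting near $(\bar x,\bar p)$, the distance of $x$ from the centre strictly decreases for a short real time. Hence there are $t>0$ and balls $W,Z$ centred at $\bar x,\bar p$ such that $\varphi_t(W\times Z)\subset U\times\C^n$, and such that the trajectories starting in $(W\cap U)\times Z$ stay over $U$ up to time $t$. Then $F\circ\varphi_t$ is meromorphic on $W\times Z$ and equals $F$ on $(W\cap U)\times Z$. So $F$ extends to $W\times\C^n$.

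These extensions are compatible, because a non-empty intersection of two such balls $W$ is connected and meets $U$. Since $\partial U$ is compact, $F$ extends over a larger ball, which is a contradiction.
\end{Dim}

Join two indices $j,l$ when $\Sc{a_j}{a_l}\neq0$, and call \emph{blocks} the connected components of this graph. The vectors of the blocks $\beta$ span mutually orthogonal subspaces $E_\beta$ of $E$; the corresponding components of $p$ are written $p^\beta$. A block is \emph{of Cartan type} if
$$
\nu_{jl}=-2\,\frac{\Sc{a_j}{a_l}}{\Sc{a_j}{a_j}}
$$
is a non-negative integer for all $j\neq l$ in it. By linear independence, this means that its vectors are the simple roots of a root system.

\begin{Prop}\label{Main}
Every first integral of~(\ref{Gen}) that is algebroid in the momenta is functionally dependent on the following polynomial ones:
\begin{enumerate}
\item[\textup{(i)}] the components of $p^0$ and of $x^0\wedge p^0$;
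\item[\textup{(ii)}] for each block of Cartan type, the integrals of~\textup{\cite{Bog,Kos}};
\item[\textup{(iii)}] for each other block, its energy $\frac12\Sc{p^\beta}{p^\beta}+\sum_{j\in\beta}u_j$.
\end{enumerate}
Hence the maximal number of independent such integrals is exactly
$$
N=\max(2d-1,0)+r_C+q\,,
$$
where $r_C$ is the number of vectors in blocks of Cartan type and $q$ is the number of the other blocks.

Moreover, if $d\leq1$, every first integral polynomial in the momenta, with coefficients analytic on some ball, is a polynomial in \textup{(i)--(iii)}.
\end{Prop}
\begin{Dim}
The integral is written in the coordinates $(y,k)$. Steps 2 and 3 remove its dependence on the $E$-component of $y$, and Steps 4--6 determine its dependence on $k$.

\Step{Step 1: reduction to meromorphic integrals.}
Let $F^m+c_1F^{m-1}+\dots+c_m=0$ be the minimal equation of the integral $F$ over the field of meromorphic functions on $U\times\C^n$. Its derivative along the flow is an equation of lower degree, so all the $c_j$ are first integrals. Also, $\D F$ is a combination of the $\D c_j$. By Lemma~\ref{Ext}(b) one can therefore suppose that $F$ is meromorphic on $\C^{2n}$.

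The function $\Phi=F\circ\Omega$ is invariant under the free flow, which carries every point of $\C^n\times K$ into the domain of $\Omega$. So $\Phi$ extends meromorphically to $\C^n\times K$, with
\begin{equation}\label{Free}
\Phi(y+tk,k)=\Phi(y,k)\,,\qquad t\in\C\,.
\end{equation}

\Step{Step 2: monodromy.}
As in~\cite{Zig}, one uses the branching of solutions in complex time. Fix an index $j$, and call \emph{face} the set where $w_l=0$ for all $l\neq j$. On the face, equation~(\ref{Xi}) is solved by
$$
\xi=-\frac{2a_j}{\Sc{a_j}{a_j}}\ln(1+z)\,,\qquad z=\frac{\Sc{a_j}{a_j}}{2\kappa_j^2}\,w_j\,.
$$
The corresponding solutions of~(\ref{Pol}) have $u_l=0$ for $l\neq j$ and, with $z(t)=z(0)\E^{\kappa_jt}$,
\begin{equation}\label{Sol}
u_j=\frac{2\kappa_j^2}{\Sc{a_j}{a_j}}\,\frac{z}{(1+z)^2}\,,\qquad
p=k-\frac{2\kappa_j}{\Sc{a_j}{a_j}}\,\frac{z}{1+z}\,a_j\,.
\end{equation}

Fix $\bar k\in K$ and a point $\bar w$ of the face, with $\bar w_j<0$ so small that $|z(0)|<1$ and $\Pi$ is biholomorphic near $(\bar w,\bar k)$. Let $\gamma$ be a loop in the $t$-plane, based at $0$, that turns once around one pole $t_*$ of~(\ref{Sol}) and around no other. Along $\gamma$ this solution returns to its initial value, and
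$$
\oint_\gamma p\,\D t=-\eta_j\,,\qquad\eta_j=\frac{4\pi\I\,a_j}{\Sc{a_j}{a_j}}\,.
$$
For $(w,k)$ in a small polydisc $\mathcal P$ centred at $(\bar w,\bar k)$, the solution starting at $\Pi(w,k)$ can also be continued along $\gamma$. It ends at a point $\Pi(w',k')$, with $(w',k')$ holomorphic in $(w,k)$ and equal to $(w,k)$ on the face. Since $\dot x=p$, the solution of~(\ref{Gen}) starting at $\Omega(y,k)$ ends at $\Omega(y',k')$, where
$$
y'=y+\xi(w,k)-\xi(w',k')+\int_\gamma p\,\D t\,.
$$
The function $F$ takes the same value at the two ends. Thus, whenever $(w,k)\in\mathcal P$,
\begin{equation}\label{Mon}
\Phi(y,k)=\Phi\big(y-\eta_j+A(w,k)\,,\;k+B(w,k)\big)\,.
\end{equation}
Here $A$ and $B$ are holomorphic on $\mathcal P$ and vanish on the face. They take values in $E$, because $p^0$ is constant.

\Step{Step 3: the angles disappear.}
By linear independence one can choose $\bar k$ with $\bar\kappa_j=-1$ and $\bar\kappa_l=-1-\I$ for $l\neq j$. Put $\tau=2\pi\I/\kappa_j$. For $k$ near $\bar k$, the shift $y\mapsto y+\tau k$ preserves $w_j$ and multiplies each other $w_l$ by a number of modulus close to $\E^{-2\pi}$. So~(\ref{Mon}) applies at all the points $(y+m\tau k,k)$, $m=0,1,2,\ldots$, and the values $A_m,B_m$ of $A,B$ at these points decay exponentially. Using~(\ref{Free}) on both sides of~(\ref{Mon}) one gets
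$$
\Phi(y,k)=\Phi\big(y-\eta_j+A_m-m\tau B_m\,,\;k+B_m\big)\,.
$$
If $\Phi$ is holomorphic at $(y,k)$ and at $(y-\eta_j,k)$, the limit $m\to\infty$ gives $\Phi(y,k)=\Phi(y-\eta_j,k)$. This holds on a non-empty open set, hence on all of $\C^n\times K$.

Thus all the $\eta_j$ are periods of $\Phi$. The vectors $\eta_j/\I$ generate a lattice of full rank in the real space $E$, so the non-empty open cone $K\cap E\cap\R^n$ contains a basis of $E$ made of lattice vectors. For each vector $v$ of this basis, $\I v$ is a period parallel to the frequency $k=v$. Lemma~\ref{Per}, with $\omega(k)=k$, shows that $\Phi$ does not depend on the $E$-component of $y$. Together with~(\ref{Free}) this gives
\begin{equation}\label{Red}
\Phi=\Phi(y^0,k)\,,\qquad\Sc{k^0}{\partial_{y^0}\Phi}=0\,.
\end{equation}

\Step{Step 4: reflections.}
Let $k(u,p)$ be the second component of $\Pi^{-1}$ near a point $(0,\bar k)$. Since $x^0=y^0$, one has $F=\Phi(x^0,k(u,p))$ at all the points $(x,p)$ with $(u,p)$ near $(0,\bar k)$. By analytic continuation, $F$ is invariant under all the translations of $x$ that preserve $x^0$ and $u$. It is then a meromorphic function of $(x^0,u,p)$ for $u\in(\C^*)^r$, and the last formula extends it to $(u,p)$ near $(0,\bar k)$.

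By Lemma~\ref{Ext}(a), $F=\widetilde F(x^0,u,p)$ with $\widetilde F$ meromorphic on $\C^{d+r+n}$. The polar set of $\widetilde F$ does not contain $\{u=0\}$, and
\begin{equation}\label{Res}
\Phi(y^0,k)=\widetilde F(y^0,0,k)\,.
\end{equation}
This formula extends $\Phi$ to all $k\in\C^n$.

From~(\ref{Red}) and $p^0=k^0$ one has $\Sc{p^0}{\partial_{x^0}\widetilde F}=0$. So $\widetilde F$ is a first integral of~(\ref{Pol}) with $x^0$ as a parameter; in particular its polar set is invariant. For real $k\in K$ and $z(0)>0$, the solution~(\ref{Sol}) has no real poles. It tends to $(0,k)$ as $t\to+\infty$ and to $(0,S_jk)$ as $t\to-\infty$, where $S_j$ is the reflection in the hyperplane $a_j^\perp$. For generic real $(y^0,k)$ the function $\widetilde F$ is holomorphic at both limit points. Therefore
\begin{equation}\label{Ref}
\Phi(y^0,S_jk)=\Phi(y^0,k)\,,\qquad j=1,\ldots,r\,.
\end{equation}

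\Step{Step 5: one rotation.}
Denote by $a\wedge b$ the vector field $k\mapsto\Sc ak\,b-\Sc bk\,a$. Suppose that $\nu=\nu_{jl}$, with $j\neq l$, is not a non-negative integer. The claim is that $a_j\wedge a_l$ annihilates $\Phi$. It follows from a first order computation, of the kind that gives the integrality conditions in~\cite{KT,Com}.

Apply Step~2 with $k=\bar k$ real and $\sigma=\kappa_l/\kappa_j>|\nu|$. Then $-1<z(0)<0$ and there is a real pole $t_*<0$. Take for $\gamma$ a thin loop along the segment $[t_*,0]$. Let $\mathcal C$ be the path that comes from $+\infty$ to $0$, follows $\gamma$, and returns to $+\infty$. Keep $w_j=\bar w_j$, let $w_l$ be small, and set the other components of $w$ to zero. The momenta at the two ends of $\mathcal C$ are $k$ and $k+B$, so
$$
B=-a_j\int_{\mathcal C}u_j\,\D t-a_l\int_{\mathcal C}u_l\,\D t\,.
$$
As $w_l\to0$, the ratio $u_l/w_l$ tends to $\E^{\kappa_lt}(1+z(t))^\nu$, continued along $\mathcal C$. On the two half-lines it decays exponentially, uniformly in $w_l$, because there the solution is given by $\Pi$ and $w_l'=O(w_l)$. Conservation of energy gives $\Sc{k+B}{k+B}=\Sc kk$, so $\partial B/\partial w_l$ is orthogonal to $k$ at $w_l=0$. Hence
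$$
\frac{\partial B}{\partial w_l}\Big|_{w_l=0}=-M\,(a_l-\sigma a_j)\,,\qquad M=\int_{\mathcal C}\E^{\kappa_lt}(1+z(t))^\nu\,\D t\,.
$$
The substitution $s=-z(t)=\E^{\kappa_j(t-t_*)}$ turns $\mathcal C$ into a loop from $0$ around $1$, and
$$
\kappa_j\E^{-\kappa_lt_*}M=\int_0^{(1+)}s^{\sigma-1}(1-s)^\nu\,\D s=\frac{2\pi\I\,\E^{\I\pi\nu}\,\Gamma(\sigma)}{\Gamma(-\nu)\,\Gamma(\sigma+\nu+1)}\neq0\,.
$$
(For $\nu>-1$ the loop integral is $1-\E^{2\pi\I\nu}$ times Euler's beta integral, and both sides are entire in $\nu$.)

By~(\ref{Red}), formula~(\ref{Mon}) now reads $\Phi(y^0,k+B)=\Phi(y^0,k)$. Where $\Phi$ is holomorphic, this holds by continuity also when some components of $w$ vanish. Differentiation in $w_l$ gives $\Sc{\kappa_ja_l-\kappa_la_j}{\partial_k\Phi}=0$ on a non-empty open set of real $(y^0,k)$, hence everywhere. This is the claim.

\Step{Step 6: all the rotations.}
Let $\beta$ be a block not of Cartan type, and let $\mathfrak g\subset\mathfrak{so}(E_\beta)$ be the Lie algebra of the real infinitesimal rotations that annihilate $\Phi$. By~(\ref{Ref}) it is stable under the reflections $S_m$, $m\in\beta$. By Step~5 it contains $\mathfrak{so}(V)$ for a subspace $V$ spanned by at least two vectors of the block.

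If $V\neq E_\beta$, by connectedness some $a_m\notin V$, $m\in\beta$, is not orthogonal to $V$. Choose $b,c\in V$ with $\Sc{a_m}b\neq0$, $\Sc{a_m}c=0$ and $c\neq0$. Then $S_mb\wedge S_mc-b\wedge c$ lies in $\mathfrak g$ and is a non-zero multiple of $a_m\wedge c$. So $e\wedge c\in\mathfrak g$, where $e$ is the component of $a_m$ orthogonal to $V$. Acting with $SO(V)$ one gets $e\wedge V\subset\mathfrak g$, and therefore $\mathfrak{so}(V+\R a_m)\subset\mathfrak g$. By induction $\mathfrak g=\mathfrak{so}(E_\beta)$. (This is a case of Steinberg's theorem on the irreducibility of the exterior powers of a reflection representation.)

\Step{Step 7: conclusion.}
Letting $t\to+\infty$ one finds the integrals (i)--(iii) in the coordinates $(y,k)$. They are $k^0$ and $y^0\wedge k^0$, the basic Weyl invariants of $k^\beta$ for the blocks of Cartan type, and $\frac12\Sc{k^\beta}{k^\beta}$ for the others. At a generic point their differentials have rank $N$. Their common kernel is spanned by the translations of $y$ along $E$, by $\Sc{k^0}{\partial_{y^0}}$, and by the rotations of $k^\beta$ in the blocks not of Cartan type. By~(\ref{Red}) and Step~6 all these vectors annihilate $\Phi$. This proves the functional dependence.

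Finally let $d\leq1$, so that $\Phi=\Phi(k)$ by~(\ref{Red}), and let $F$ be polynomial in $p$. The $p$-derivatives of $\widetilde F$ of high order vanish, so $\Phi$ is a polynomial by~(\ref{Res}). It is invariant under the Weyl group of each block of Cartan type, and under $O(E_\beta)$ for each other block. It is therefore a polynomial in $k^0$ and in the invariants just listed. The same polynomial in (i)--(iii) agrees with $F$ on the image of $\Omega$, hence everywhere.
\end{Dim}

\begin{Cor}
No lattice~(\ref{Gen}) with $n\geq2$ has $2n-1$ independent first integrals algebroid in the momenta. If $d\leq1$ it has at most $n$, and it has exactly $n$ if and only if the $a_j$ are the simple roots of a root system.
\end{Cor}
\begin{Dim}
A block not of Cartan type has at least two vectors. So $r_C+q\leq r$, with equality only if $q=0$.
\end{Dim}

\begin{Cor}\label{Chain}
Consider the chain with positive masses $m_j$ and Hamiltonian
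$$
H=\sum_{j=1}^n\frac{p_j^2}{2m_j}+\sum_{j=1}^{n-1}\E^{x_j-x_{j+1}}\,.
$$
It always has $2n-1$ real analytic first integrals, independent at every point. For the Toda lattice~(\ref{Toda}), every first integral algebroid in the momenta is a function of $\mathrm{tr}\,L,\ldots,\mathrm{tr}\,L^n$. If $n\geq3$ and the masses are not all equal, every such integral is a function of $H$ and $P=\sum p_j$. In both cases, an integral polynomial in the momenta is a polynomial in these functions.
\end{Cor}
\begin{Dim}
In the coordinates $\sqrt{m_j}\,x_j$ the chain has the form~(\ref{Gen}), with $d=1$ and a single block. The numbers
$$
\nu_{j,j+1}=\frac{2m_j}{m_j+m_{j+1}}\,,\qquad\nu_{j+1,j}=\frac{2m_{j+2}}{m_{j+1}+m_{j+2}}\qquad(j=1,\ldots,n-2)
$$
lie strictly between $0$ and $2$. For $n\geq3$ they are all integers only if all the masses coincide. For~(\ref{Toda}) the Weyl group permutes the $k_j$, and $\mathrm{tr}\,L^m=\sum k_j^m$. The claims follow from Propositions~\ref{Real} and~\ref{Main}.
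\end{Dim}

\begin{Oss}\label{Sharp}
\upshape Proposition~\ref{Main} becomes false if essential singularities are allowed on a single hyperplane of momenta. For the lattice~(\ref{Toda}) put $Q=\sum x_j$ and consider the following symmetrized form of the integrals of~\cite{ADS}:
$$
G_m=\E^{x_n}\big[L^m\exp(-QL/P)\big]_{nn}=\sum_{j=1}^n\lambda_j^m\,\E^{\rho_j-\lambda_jQ/P}\,,\qquad m=0,\ldots,n-1\,.
$$
These functions are single-valued and holomorphic on $\C^{2n}\setminus\{P=0\}$. They are conserved, because $Q/P$ has time derivative $1$. Together with the traces of the powers of $L$ and the one function $Q/P$ they determine the Moser coordinates. Hence $2n-1$ of the $G_m$ and the traces are independent. The excluded hyperplane $P=0$ is the space $E$, which contains the momenta at which Lemma~\ref{Per} is applied in Step~3.
\end{Oss}

\section{Final remarks}
In the real analytic class, maximal superintegrability holds for every lattice~(\ref{Gen}), whatever the exponents. In the class of functions algebroid in the momenta it fails for all of them when $n\geq2$, and the exact number of integrals is read from $n$ and the scalar products $\Sc{a_j}{a_l}$. In particular, no functional combination of the integrals of~\cite{ADS,Deg,Tsi} gives a new integral of~(\ref{Toda}) that is polynomial, rational, algebraic or meromorphic in the momenta. A comparable gap between rational and transcendental integrals was recently found in~\cite{FM} for a different model, with three degrees of freedom.

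The proof needs a region of phase space where all the exponentials are small. It therefore does not cover the periodic lattices, in which their product is constant.

\end{document}
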